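# Real curves of positive genus through arbitrary real points

Claude

*Autonomous unpublished manuscript*

**Abstract.** In positive genus, Welschinger's signed count of real plane curves depends on the point constraints. We obtain lower bounds without an invariant count. For $\delta\le d-2$, every generic configuration of $d(d+3)/2-\delta$ real points lies on a real irreducible curve of degree $d$ with $\delta$ nodes, all real and hyperbolic. On any real surface, for fixed $\delta$ and large degree, a definite fraction of all $\delta$-nodal curves through any generic real points are real.

## 1. Introduction

A configuration of points is *real* if it is invariant under conjugation, and *generic* if it lies outside a proper Zariski closed subset. A curve is *$\delta$-nodal* if it has exactly $\delta$ singular points, all nodes. A real node is *hyperbolic* if its branches are real, and *solitary* otherwise.

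Finitely many irreducible plane curves of degree $d$ and genus $g$ pass through $3d-1+g$ generic points. They are $\delta$-nodal, with $\delta=\binom{d-1}2-g$. If the points are real, must one of these curves be real, and how many must be?

### Previous results

- **Genus zero.** Welschinger [W] found an invariant signed count. Using Mikhalkin's tropical formula [Mi], Itenberg, Kharlamov and Shustin showed that it is positive [IKS1] and logarithmically equivalent to the complex count [IKS2].
- **Positive genus.** The signed count is not invariant [IKS1, Theorem 3.1], and [IKS1] explicitly leaves the positive genus problem open. See [SS] for a recent example of non-invariance. Göttsche and Shende [GS] express the signed count through Euler characteristics, but these depend on the linear system.
- **One node.** An Euler characteristic argument gives at least $r-1$ real one-nodal curves when $r$ of the points are real [DK], [IKS1, §4].
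- **Other settings.** Positive genus invariants exist for del Pezzo surfaces with disconnected real locus [Sh1], and for certain tangency problems [IS]. Kharlamov and Răsdeaconu [KR] computed a signed count of rational curves on real K3 surfaces.

For plane curves with $g\ge1$ and $\delta\ge2$, the only earlier bound I know that holds for all generic configurations is the trivial one: a real curve exists if the complex count is odd. This already says nothing about the 882 two-nodal quintics through 18 points.

### New results

Let $m_j$ be the largest integer $m$ with $\binom m2\le j$, and put $r_\delta=2(m_0+\dots+m_{\delta-1})=O(\delta^{3/2})$.

**Theorem A.** *Let $0\le\delta\le d-2$, that is, $\binom{d-2}2\le g\le\binom{d-1}2$. Through every generic configuration of $3d-1+g$ points of $\mathbb{RP}^2$ there passes a real irreducible nodal curve of degree $d$ and genus $g$ whose nodes are all real and hyperbolic. The same holds for every generic real configuration of this size with at least $r_\delta$ real points.*

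**Corollary A′.** *For all $d$ and all $0\le\delta\le\binom d2$, every generic configuration of $d(d+3)/2-\delta$ points of $\mathbb{RP}^2$ lies on a real, possibly reducible, $\delta$-nodal curve of degree $d$.*

From now on $X$ is a smooth projective surface over $\mathbb R$, line bundles are defined over $\mathbb R$, and $\delta\ge1$.

**Theorem B.** *Fix $X$, a very ample line bundle $A$, and $\delta$. There is a constant $c$ such that the following holds for $L=A^d$ with $d$ large. Through every generic real configuration of $\dim|L|-\delta$ points, $r$ of which are real, there pass at least*
$$(r/\delta)^\delta-c\,d^{2\delta-2}$$
*real $\delta$-nodal curves of $|L|$ with only hyperbolic nodes. If all the points are real and $d$ is large, these make up at least a fraction $17^{-\delta}$ of all the complex solutions.*

For the plane, the minimum number of real solutions over totally real generic configurations therefore has order exactly $d^{2\delta}$.

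**Theorem C.** *Let $S$ be the union of the components of $X(\mathbb R)$ with negative Euler characteristic, and suppose $\eta=-\chi(S)>0$. Let $P$ be a $\delta$-dimensional real linear system. Suppose its members are reduced with total $\delta$-invariant at most $\delta$, and that equality holds for only finitely many. Then equality holds for at least $(\eta/\delta)^\delta$ real members, hence for at least one. If all members attaining equality are nodal, the same bound holds for those with only hyperbolic nodes.*

**Corollary C′.** *Let $X$ be a real K3 surface with $\operatorname{Pic}X_{\mathbb C}=\mathbb ZL$, where $L$ is ample and $L^2=2h-2$. Suppose $X(\mathbb R)$ has a component of genus at least 2. For every $0\le g\le h$, every generic real configuration of $g$ points lies on a real irreducible curve of genus $g$ in $|L|$.*

This goes beyond [KR] even for $g=0$, since their count vanishes when $h$ is odd and $\chi(X(\mathbb R))=0$.

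**What is not proved.** The existence of *irreducible* real plane curves remains open in general for $0<g<\binom{d-2}2$. In that range, the curves constructed for Corollary A′ are reducible.

### Method

The starting point is Shustin's analysis [Sh2], which decides whether an invariant count exists by examining three kinds of wall:

1. a singularity degenerates;
2. a singular point passes through a fixed point;
3. the point conditions fail to be transverse.

The third kind creates two curves with the same singularities. It defeats every weight that depends only on the singularities, outside characteristic 2.

We carry out this analysis modulo 2, inside a fixed linear system, and follow the real loops of a curve instead of its singularity types. Walls of the third kind then play no role. Walls of the first kind are harmless unless the genus drops (§2). The real obstacle is the second kind, whose contribution we cancel in §3 and estimate in §5.

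Two other ideas are borrowed. Lusternik–Schnirelmann arguments for families of cycles are used by Gromov and Guth; see [Gu]. Gromov [Gr] uses hyperbolic straightening to force highly singular fibres of smooth maps.

Homology, cohomology and degrees are taken modulo 2.

## 2. Walls that do not change the real loops

For a reduced curve $C$, the *cogenus* $k(C)$ is the sum of the $\delta$-invariants of its complex singular points. Put $k(C)=\infty$ if $C$ is not reduced. The function $k$ is upper semicontinuous.

Call a $\delta$-dimensional linear system *nodal* if $k\le\delta$ on it, and the members with $k=\delta$ are finite in number and $\delta$-nodal. Let $L$ be $\delta$-very ample with no higher cohomology. By [KST, Proposition 2.1], the $\delta$-nodal curves have codimension $\delta$ in $|L|$, and all other curves with $k\ge\delta$ have larger codimension. Each generic point lowers the dimension of a family of curves by one. So the curves through $\dim|L|-\delta$ generic points form a nodal system. This applies to $\mathcal O_{\mathbb P^2}(d)$ for $d\ge\delta$, and to $A^d$ for large $d$.

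We identify a real linear system with its real projective space of members. The *real loops* of a real curve $C$ are the circles forming the real locus of its normalization, mapped to $X(\mathbb R)$. If $C$ is not reduced, we repeat each component according to its multiplicity. An equation of $C$ changes sign across an arc exactly when the loops cover that arc an odd number of times.

**Definition.** A set $Y$ of real curves in $|L|$ is *calm* if the real loops can be parametrized continuously in $C\in Y$ near each $C_0\in Y$. One exception is allowed: small ovals obtained by smoothing solitary nodes of $C_0$ may appear.

**Lemma 1.** *A set of reduced real curves of constant cogenus is calm.*

*Proof.* We use Kollár's theorem [Ko, Theorem 12]: in characteristic zero, a projective family of reduced curves over a seminormal base has a simultaneous normalization if the normalized fibres have constant Hilbert polynomial.

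Let $W\subset|L|$ be the reduced locally closed locus of the given cogenus. Its seminormalization is finite over $W$, bijective, and preserves residue fields. It is therefore a homeomorphism on real points. Over it, the normalized curves form a smooth proper family defined over $\mathbb R$. The real loci of such a family form a locally trivial bundle. ∎

The next lemma lets us discard curves with a non-hyperbolic node.

**Lemma 2.** *Let $P\subset|L|(\mathbb R)$ be a nodal system of dimension $\delta$, and let $\mathcal H\subset P$ be the set of curves with $\delta$ hyperbolic nodes. There is a semialgebraic, upper semicontinuous function $\lambda:|L|(\mathbb R)\to\{0,1,\dots,\infty\}$ such that:*

1. *$\lambda=\delta$ on $\mathcal H$, and $\lambda<\delta$ on $P\setminus\mathcal H$;*
2. *each set $\{\lambda=j\}$ with $j<\infty$ is calm and consists of reduced curves;*
3. *if $C$ has $m$ real loops that meet pairwise, then $\binom m2\le\lambda(C)$.*

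*Proof.* Around the finitely many $\delta$-nodal curves $C\in P\setminus\mathcal H$, choose small disjoint open neighbourhoods $O_C\subset|L|(\mathbb R)$. For a node $z$ of $C$, let $D_z\subset O_C$ be the closed set of curves on which that node persists. Then $k=\sum_z1_{D_z}$ on $O_C$.

Choose a non-hyperbolic node $z_C$ of $C$, and an open ball $B_C\ni C$ with closure in $O_C$. Put
$$\lambda=k-\sum_C1_{D_{z_C}\cap B_C}.$$
Property 1 is clear. Away from the closed balls we have $\lambda=k$, and Lemma 1 applies. On $O_C$,
$$\lambda=1_{D_{z_C}\setminus B_C}+\sum_{z\ne z_C}1_{D_z}.$$
Each summand is upper semicontinuous, so each is locally constant on a level set of $\lambda$. Thus no hyperbolic node is smoothed along a level set. The Morse lemma with parameters now gives property 2.

A point with $b$ branches has $\delta$-invariant at least $\binom b2$, and an uncounted node lies on no real loop. This gives property 3. ∎

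## 3. Proof of Theorem A

The case $\delta=0$ is trivial. Since $(m-2)(m-3)\ge0$ for integers $m$, we have $2m_j\le\binom{m_j}2+3\le j+3$. For $d\ge\delta+2$ it follows that
$$r_\delta\le\frac{\delta(\delta+5)}2<\frac{d(d+3)}2-\delta .$$
So it suffices to treat a real configuration with at least $r_\delta$ real points. Let $P$ be the nodal system of curves through it. A reducible curve of degree $d$ has cogenus at least $d-1>\delta$, so we only need to show that $\mathcal H\neq\emptyset$.

Choose disjoint sets $G_0,\dots,G_{\delta-1}$ of real points of the configuration, with $|G_j|=2m_j$. Let $M\cong\mathbb{RP}^{\delta+r_\delta}$ be the system of curves through the *remaining* points, and let $w$ generate $H^1(M)$.

For a chosen point $p$, let $U_p\subset M$ be the open set of curves that avoid $p$. Its complement is a hyperplane. The Thom class $\tau_p\in H^1(M,U_p)$ of this hyperplane has absolute image $w$. We also write $U_p$ for its preimage in any space mapping to $M$.

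We will use the following *exchange rule*. If $\alpha,\beta\in H^*(Y,U)$ have absolute images $\bar\alpha,\bar\beta$, then by naturality of cup products
$$\bar\alpha\,\beta=\alpha\beta=\alpha\,\bar\beta\quad\text{in }H^*(Y,U).\tag{1}$$

Call a loop in $\mathbb{RP}^2$ *one-sided* if it is not contractible.

**Lemma 3.** *Let $Y\subset M$ be a calm semialgebraic set of reduced curves, each with at most $m$ one-sided loops, where $m\ge1$. If $G$ consists of $2m$ of the chosen points, then*
$$w\prod_{p\in G}\tau_p=0\quad\text{in }H^{2m+1}\Big(Y,\bigcup_{p\in G}U_p\Big).$$

*Proof.* The local parametrizations of the loops are injective off finite sets, so any two differ by a continuous family of homeomorphisms. Small ovals are contractible. Hence the pairs (curve, one-sided loop) form a covering $\pi:Z\to Y$ with at most $m$ sheets. The loops themselves form a circle bundle $q:\Gamma\to Z$, with a continuous map $\nu:\Gamma\to\mathbb{RP}^2$.

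Let $a$ generate $H^1(\mathbb{RP}^2)$, and let $\omega_p$ generate $H^2(\mathbb{RP}^2,\mathbb{RP}^2\setminus p)$. Integration along the fibres gives classes
$$t=q_!\nu^*a^2\in H^1(Z),\qquad t_p=q_!\nu^*\omega_p\in H^1(Z,U_p).$$
The absolute image of $t_p$ is $t$.

*Step 1: $t$ is the obstruction to orienting the fibres of $q$, and $w=\pi_!t$.*

Let $\Sigma$ be a circle bundle over a circle, mapped to $\mathbb{RP}^2$. By Wu's formula, the degree of the map is $a^2[\Sigma]=a\,w_1(\Sigma)[\Sigma]$. The class $w_1(\Sigma)$ vanishes for a torus and is dual to a fibre for a Klein bottle. So the degree is 1 exactly when $\Sigma$ is a Klein bottle whose fibres map to one-sided loops. This proves the first claim.

Now take a semialgebraic loop $\ell:S^1\to Y$. On $S^1\times\mathbb{RP}^2$, the tautological section of $\ell^*\mathcal O(1)\boxtimes\mathcal O(d)$ changes sign exactly across the 2-cycle swept out by the real loops. This cycle is therefore dual to the first Stiefel–Whitney class of that bundle. Intersecting with $S^1\times\{\mathrm{pt}\}$ shows that $w(\ell)$ is the degree of the cycle over $\mathbb{RP}^2$.

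Follow each real loop along $\ell$, going around several times if necessary. Either it closes up and sweeps out a torus or Klein bottle, or it begins and ends at solitary nodes and sweeps out a sphere. Spheres have degree zero. By the computation above, so do tori and Klein bottles swept out by contractible loops. What remains is $(\pi_!t)(\ell)$.

*Step 2: $t\,t_pt_{p'}=0$ in $H^3(Z,U_p\cup U_{p'})$ for $p\ne p'$.*

Let $E=\Gamma\times_Z\Gamma$, with its two maps $\nu_1,\nu_2$ to $\mathbb{RP}^2$. Put
$$K=\{\nu_1=p,\ \nu_2=p'\},\qquad\theta=\nu_1^*\omega_p\cdot\nu_2^*\omega_{p'}\in H^4(E,E\setminus K).$$
Then $t\,t_pt_{p'}$ is the fibre integral of $t\theta$.

Choose disjoint open discs $D\ni p$ and $D'\ni p'$ in one affine chart, and let $K'=\{\nu_1\in D,\ \nu_2\in D'\}$. A point $(x,y)\in K'$ divides its circle into two arcs from $x$ to $y$. Close up the image of each arc by a path in the chart. Since the whole loop is one-sided, exactly one of the two resulting loops is contractible. The corresponding arc, directed from $x$ to $y$, orients the circle, continuously in $(x,y)$.

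By Step 1, $t$ vanishes on the neighbourhood $K'$ of $K$. Excision gives $t\theta=0$.

*Step 3: conclusion.*

Both $\tau_p$ and $\pi_!t_p$ have absolute image $w$. So (1) gives $w\tau_p=w\,\pi_!t_p$, and
$$w\prod_{p\in G}\tau_p=\pi_!t\cdot\prod_{p\in G}\pi_!t_p.$$
Consider the $(2m+1)$-fold fibre power of $Z$ over $Y$, with factors indexed by $\{0\}\cup G$. The right side is the transfer from this space of
$$\xi=t^{(0)}\prod_{p\in G}t_p^{(p)},$$
where a superscript denotes pullback from that factor.

Since $\pi$ has at most $m$ sheets, three of the projections to $Z$ coincide on each connected component of the fibre power. If their indices are $0,p,p'$, then $\xi$ vanishes on that component by Step 2. If their indices are $p,p',p''\in G$, then (1) gives
$$t^{(0)}t_{p''}^{(p'')}=t_{p''}^{(0)}t^{(p'')}.$$
Thus $\xi$ has the factor $t^{(p'')}t_p^{(p)}t_{p'}^{(p')}$, which again vanishes by Step 2. ∎

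We also need a relative form of the Lusternik–Schnirelmann lemma.

**Lemma 4.** *Let a semialgebraic set $\Omega\subset M$ be partitioned into semialgebraic sets $Y_0,\dots,Y_{\delta-1}$. Let $V_j\subset\Omega$ be open and semialgebraic. If each $u_j\in H^*(\Omega,V_j)$ vanishes on $(Y_j,Y_j\cap V_j)$, then $\prod_ju_j=0$ in $H^*(\Omega,\bigcup_jV_j)$.*

*Proof.* Triangulate $M$ so that all these sets are unions of open simplices. For such a union $E$, let $E'$ be the subcomplex of the barycentric subdivision spanned by the barycentres lying in $E$. It is a deformation retract of $E$. Since the $V_j$ are open, $(\bigcup V_j)'=\bigcup V_j'$. We may therefore work in $\Omega'$.

Let $\beta_j$ be the sum of the barycentric coordinates at the vertices of $Y_j'$. The polyhedra $W_j=\{\beta_j\ge1/\delta\}$ cover $\Omega'$. Linear retraction within simplices deforms $(W_j,W_j\cap V'_j)$ onto $(Y'_j,Y'_j\cap V'_j)$, so $u_j$ vanishes on the former pair. By excision and the exact sequence of a triple, $u_j$ lifts to $H^*(\Omega',W_j\cup V_j')$. The product of the lifts lies in $H^*(\Omega',\Omega')=0$. ∎

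**End of the proof of Theorem A.** Suppose $\mathcal H=\emptyset$. By Lemma 2, $\Omega=M\cap\{\lambda<\delta\}$ is an open neighbourhood of $P$. Put
$$Y_j=M\cap\{\lambda=j\},\qquad V_j=\Omega\cap\bigcup_{p\in G_j}U_p,\qquad u_j=w\prod_{p\in G_j}\tau_p .$$
Any two one-sided loops meet, so a curve in $Y_j$ has at most $m_j$ of them. Lemmas 3 and 4 give $\prod_j u_j=0$ in $H^*(\Omega,\Omega\setminus P)$.

By excision, this product also vanishes in $H^*(M,M\setminus P)$. But its image in $H^*(M)$ is $w^{\delta+r_\delta}\ne0$, a contradiction. ∎

**Proof of Corollary A′.** We induct on $d$. By Theorem A we may assume $\delta\ge d-1\ge1$. Remove two of the points. By induction, the others lie on a real $(\delta-d+1)$-nodal curve of degree $d-1$. There are finitely many such curves, so by genericity the line through the two removed points meets this one transversally. Their union is $\delta$-nodal. ∎

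## 4. Real loci of negative Euler characteristic

Let $S$ and $\eta>0$ be as in Theorem C.

**Proposition 5.** *Let $P\subset|L|(\mathbb R)$ be a linear system of dimension $\delta$. Let $T\subset P$ be a finite set of curves with $k(C_{\rm red})\le\delta$. If $P\setminus T$ is a union of $\delta$ calm sets $Y_0,\dots,Y_{\delta-1}$, then $|T|\ge(\eta/\delta)^\delta$.*

*Proof.* Give $S$ a hyperbolic metric, which has area $2\pi\eta$. The complement $S^\circ$ of the countably many closed geodesics has full measure. We consider only loops lying in $S$.

Every map from a torus to a component of $S$ has degree zero. Indeed, a map of degree one is injective on cohomology, while each component has $\dim H^1\ge3$.

*Step 1: a straightened sign.* Fix $x\in S^\circ$ and orient the real line bundle $L$ near $x$. Let $f$ be a nonzero real section. Choose a homotopy $F$ from its real loops to closed geodesics or constant loops. Take a generic point $y$ in a small disc around $x$ that misses these geodesics. Set
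$$\varepsilon_x(f)=(-1)^{\deg(F,y)}\operatorname{sign}f(y),$$
where $\deg(F,y)$ is the degree of $F$ over $y$.

When $y$ crosses an arc of the curve, the two factors change together, so the choice of $y$ does not matter. Two choices of $F$ glue to maps of tori, after inserting cylinders whose images lie in geodesics or paths. So the choice of $F$ does not matter either. Clearly $\varepsilon_x(-f)=-\varepsilon_x(f)$.

The function $\varepsilon_x$ is locally constant over a calm set. Indeed, nearby loops are joined to those of $f$ by short homotopies that avoid $y$, and new small ovals contract without meeting $y$.

*Step 2: for each $C=\{f=0\}\in T$ there is a compact set $K(C)\subset S$ of area at most $2\pi\delta$ such that $\varepsilon_x$ is constant near $f$ whenever $x\in S^\circ\setminus K(C)$.*

Let $G$ be a connected component of the graph $C(\mathbb R)\cap S$. Let $S_G$ be the cover of the ambient component associated with the image of $\pi_1G$. This subgroup is generated by $1-\chi(G)$ elements.

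Let $K_G$ be the convex core of $S_G$, or a point if the subgroup is trivial. It is a compact convex deformation retract of $S_G$ containing all its closed geodesics. By Gauss–Bonnet, its area is at most $2\pi\max(0,-\chi(G))$. A point with $b\ge1$ real branches contributes $b-1\le\binom b2$ to $-\chi(G)$. Hence
$$\sum_G\max(0,-\chi(G))\le k(C_{\rm red})\le\delta .$$
Define $K(C)$ to be the union of $C(\mathbb R)\cap S$ and the images of the $K_G$.

Let $x\in S^\circ\setminus K(C)$. Take a closed regular neighbourhood $\mathcal N$ of $C(\mathbb R)\cap S$ that avoids $x$. Lift each component of $\mathcal N$ to its $S_G$ and retract onto $K_G$. This gives a homotopy $R:\mathcal N\times[0,1]\to S$, both ends of which avoid a neighbourhood of $x$.

For $f'$ near $f$, the real loops of $f'$ lie in $\mathcal N$. Straighten them by applying $R$ and then moving inside the cores. The second stage stays away from $x$. The degree of the first stage over $y$ depends only on the total class of the loops in $H_1(\mathcal N)$. That class is dual to $w_1(L)$ relative to the trivialization $f'|_{\partial\mathcal N}$, so it is the same for all $f'$ near $f$. This proves the claim.

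*Step 3: Borsuk–Ulam.* Take $x_0,\dots,x_{\delta-1}\in S^\circ$. We claim that some $K(C)$ with $C\in T$ contains all of them.

If not, add each $C\in T$ to a set $Y_j$ for which $x_j\notin K(C)$. The enlarged sets cover $P$. By Steps 1 and 2, $\varepsilon_{x_j}$ is odd and locally constant on the preimage of $Y_j$ in the unit sphere $\mathbb S^\delta$ of sections. Let $A_j$ be the part of this preimage where it equals $1$. The function
$$g_j(f)=\operatorname{dist}(f,-A_j)-\operatorname{dist}(f,A_j)$$
is continuous and odd on $\mathbb S^\delta$, and it has no zero on $A_j\cup(-A_j)$. (Take $g_j=0$ if $Y_j$ is empty.) Then $(g_0,\dots,g_{\delta-1}):\mathbb S^\delta\to\mathbb R^\delta$ is odd and nowhere zero, contradicting the Borsuk–Ulam theorem.

Thus the sets $K(C)^\delta$ cover $(S^\circ)^\delta$. Comparing volumes gives $|T|\,(2\pi\delta)^\delta\ge(2\pi\eta)^\delta$. ∎

**Proof of Theorem C.** Apply Proposition 5 to the level sets of $k$, which are calm by Lemma 1. In the nodal case, use the level sets of $\lambda$ from Lemma 2, with $T=\mathcal H$. ∎

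**Proof of Corollary C′.** The bundle $L$ is defined over $\mathbb R$, because its class is conjugation invariant and $X(\mathbb R)\ne\emptyset$. All members of $|L|\cong\mathbb P^h$ are integral. Integral curves of geometric genus $g'$ on a K3 surface move in families of dimension at most $g'$ [DS, §4]. So for $g<h$, the curves through $g$ generic points satisfy the hypotheses of Theorem C with $\delta=h-g$. The case $g=h$ is immediate from the same dimension bound. ∎

## 5. Proof of Theorem B

We blow up the real points of the configuration and apply Proposition 5. We must then bound the contribution of curves that are singular at those points. Implied constants depend only on $X$, $A$ and $\delta$.

Put $N=\dim|L|$ and $n=N-\delta=O(d^2)$. Let $P$ be the nodal system of curves through the configuration, and let $P_{\mathbb C}$ be its complexification. For a real point $p$ of the configuration, write $\mu_p=\operatorname{mult}_pC$. Put
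$$\sigma(C)=\sum_p(\mu_p-1),\qquad J(C)=\{p:\mu_p\ge2\}.$$

*Step 1: $k+\sigma\le\delta$ on $P_{\mathbb C}$, with equality for only finitely many curves.*

Fix $J$, multiplicities $\mu_p\ge2$ for $p\in J$, and a cogenus $k\le\delta$. Let $W\subset|L|$ be the locus of curves with these data. Blow up $J$, with exceptional curves $E_p$. The strict transforms $C'$ form a family of constant cogenus.

At a general member, the tangent vectors to such a family lie in the conductor ideal $\mathfrak c'$ of $C'$ [DH]. On the normalization, adjunction shows that the conductor of $C$ is $\mathfrak c=\mathfrak c'(-\sum_J(\mu_p-1)E_p)$. So, viewed as sections of $L|_C$, the tangent vectors lie in
$$\mathfrak c'\Big(-\sum_J\mu_pE_p\Big)=\mathfrak c\Big(-\sum_JE_p\Big).$$
This is an ideal of $\mathcal O_C$ of colength $k+\sum_J\mu_p\le3\delta$. For large $d$ it imposes independent conditions on $H^0(L)$. Hence $\dim W\le N-k-\sum_J\mu_p$.

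Imposing the other $n-|J|$ generic points leaves dimension at most $\delta-k-\sigma$. This proves Step 1.

*Step 2: the set $T'=\{C\in P_{\mathbb C}:k+\sigma=\delta,\ \sigma>0\}$ has $O(d^{2\delta-2})$ elements.*

Let $C\in T'$ and $j=|J(C)|\ge1$. Let $z_1,\dots,z_s$ be the singular points of $C$ outside $J(C)$. Since $j+s\le k\le\delta-j$, we have $s\le\delta-2j$.

Impose the following conditions on $(D,y_1,\dots,y_s)\in P_{\mathbb C}\times X^s$:

- at each $p\in J(C)$, the multiplicity and $\delta$-invariant of $D$ are at least those of $C$;
- the $\delta$-invariant of $D$ at $y_i$ is at least that of $C$ at $z_i$.

Every solution near $(C,z_1,\dots,z_s)$ has $k+\sigma\ge\delta$. By Step 1, $(C,z_1,\dots,z_s)$ is an isolated solution.

A germ with $\delta$-invariant less than $\delta$ has Milnor number at most $2\delta-2$, so its $2\delta$-jet determines it up to isomorphism [GLS, Chapter I]. By this and semicontinuity, our conditions are polynomial equations on $2\delta$-jets, drawn from a finite list that depends only on $\delta$.

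Embed $X$ by $A$. For large $d$, the sections of $L$ are restrictions of forms of degree $d$. Cover $X$ by finitely many affine charts on which two ambient coordinates are local coordinates. In such a chart, a derivative of order at most $2\delta$ of a section is a polynomial of degree $d+O(1)$ divided by a bounded power of a fixed Jacobian.

Our equations therefore have degree $O(1)$ in $D$ and degree $O(d)$ in each $y_i$. By Bézout's inequality [Fu, §12.3], they have $O(d^{2s})$ isolated solutions. There are $O(d^{2j})$ choices of $J$, and boundedly many systems of equations for each. The total is
$$\sum_{j\ge1}O\big(d^{2j+2(\delta-2j)}\big)=O(d^{2\delta-2}).$$

*Step 3: counting.* Let $\widetilde X$ be the blow-up of the $r$ real points. Each blow-up lowers the Euler characteristic of the real locus by one, so $\eta\ge r-\chi(X(\mathbb R))$ for $\widetilde X$. We may assume that this number is positive, since bounded $r$ is covered by enlarging $c$.

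Regard $P$ as a linear system on $\widetilde X$, with members $C'+\sum_p(\mu_p-1)E_p$. The reduction of such a member has cogenus
$$k-\sum_{J}\binom{\mu_p}2+\sum_{J}\mu_p\le k+|J|\le\delta .$$

By Step 1, $\sigma$ vanishes at the $\delta$-nodal curves. Construct $\lambda$ as in Lemma 2, with the neighbourhoods $O_C$ so small that $\sigma=0$ on $O_C\cap P$. On a level set of $\lambda+\sigma$, the upper semicontinuous functions $\lambda$ and $\mu_p$ are all locally constant.

These level sets are calm on $\widetilde X$. Inside $O_C$, the argument of Lemma 2 applies to the strict transforms, which have the same nodes as the original curves. Elsewhere, the exceptional part is locally constant, and the strict transforms have locally constant class and cogenus, so Lemma 1 applies.

We have $\lambda+\sigma\le\delta$ on $P$, with equality only on $\mathcal H\cup T'$. Proposition 5 and Step 2 give
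$$|\mathcal H|\ge\Big(\frac{r-\chi(X(\mathbb R))}{\delta}\Big)^\delta-|T'|\ge(r/\delta)^\delta-O(d^{2\delta-2}).$$

Finally, the complex count is a universal polynomial of degree $\delta$ in $L^2$, $LK_X$, $K_X^2$ and $c_2(X)$ [Tz, KST]. For the plane its leading term is $3^\delta d^{2\delta}/\delta!$ [Ch]. So in general it is asymptotic to $(3L^2)^\delta/\delta!$. If all the points are real, then $r\sim L^2/2$. The limit inferior of the fraction of solutions lying in $\mathcal H$ is therefore at least
$$\frac{\delta!}{(6\delta)^\delta}>(6e)^{-\delta}>17^{-\delta}.\qquad∎$$
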